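# The determinant needs exponential-size symmetric circuits in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Wilsenach showed that, in characteristic zero, the determinant has polynomial-size arithmetic circuits that are symmetric under simultaneous permutations of rows and columns. They conjectured that the same holds in every characteristic. We disprove the conjecture over every field of positive characteristic: the optimal size is $2^{\Theta(n)}$. The same bound holds for the permanent, which answers a second question of theirs. We also determine which powers of the determinant are easy. Over an infinite field of characteristic $p$, and for $\log e=n^{O(1)}$, the polynomial $\det_n^e$ has polynomial-size symmetric circuits if and only if the largest power of $p$ dividing $e$ is $\Omega(n)$.

## 1. Introduction

Let $X=(x_{ij})$ be an $n\times n$ matrix of variables. A permutation $\sigma\in\mathrm{Sym}_n$ acts by $x_{ij}\mapsto x_{\sigma(i)\sigma(j)}$. For $G\le \mathrm{Sym}_n$, an arithmetic circuit is *$G$-symmetric* if every element of $G$ extends to an automorphism of the circuit. It is *square-symmetric* if $G=\mathrm{Sym}_n$. Its *orbit size* is the size of the largest orbit of a gate under these automorphisms. This is a lower bound on its size.

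### Previous results

Dawar and Wilsenach [8] introduced this model. They proved that in characteristic zero the determinant $\det_n$ has square-symmetric circuits of polynomial size, while the permanent $\mathrm{per}_n$ needs size $2^{\Omega(n)}$.

Their upper bound uses Le Verrier's method, which divides by $2,\dots,n$. Of this upper bound they write: "we conjecture it holds for all characteristics" [8, Section 1]. In their conclusion they also ask whether the square-symmetric lower bound for the permanent extends to odd characteristic.

The closest previous lower bounds require the much larger group $\mathrm{Alt}_n\times\mathrm{Alt}_n$, which permutes rows and columns independently. For that group, [9] proves $2^{\Omega(n)}$ for the determinant in characteristic zero, and for the permanent in characteristic other than two. The later structure theory of symmetric circuits [6, 7] is developed in characteristic zero. The recently announced lower bounds for unrestricted circuits for the permanent are quasipolynomial (see the account in [18]), and they cannot apply to the determinant.

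I know of no earlier superpolynomial lower bound for symmetric circuits computing the determinant in positive characteristic.

### New results

Throughout, $K$ is a field of characteristic $p>0$. Asymptotic constants may depend on $p$.

**Theorem 1.** Let $q>1$ be a power of $p$ and let $n\ge\max(2q,10)$. Every $\mathrm{Alt}_n$-symmetric circuit over $K$ computing $\det_n$ or $\mathrm{per}_n$ has orbit size at least $\frac12\binom nq$.

An exponential bound already holds for a far smaller group.

**Theorem 2.** Let $q>1$ be a power of $p$ and let $n\ge5q$. Let $\Gamma_q=\mathrm{Alt}_5\wr\mathbb Z_q$ act on $q$ blocks of five indices, fixing all other indices. Every $\Gamma_q$-symmetric circuit over $K$ computing $\det_n$ or $\mathrm{per}_n$ has orbit size at least $5^q>|\Gamma_q|^{1/3}$.

Either theorem refutes the conjecture. No orbit is larger than the group, so Theorem 2 is optimal for orbit size up to the exponent $1/3$.

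**Corollary 3.** The following hold for square-symmetric circuits.

1. Over $K$, the optimal size for both $\det_n$ and $\mathrm{per}_n$ is $2^{\Theta(n)}$.
2. Over $\mathbb Z$, both need size $2^{n-o(n)}$, so Ryser's formula for the permanent has the optimal exponent. In characteristic two, for $n$ a power of two, Ryser's formula is optimal up to a polynomial factor.
3. The determinant has polynomial-size circuits over a commutative ring $R$ if and only if every prime is invertible in $R$.
4. Over $K$, the determinant is the quotient of two polynomials with polynomial-size circuits. Thus eliminating a single division can cost an exponential factor.

Item 4 contrasts with Strassen's theorem [16] that divisions can be eliminated from unrestricted circuits at a cost polynomial in the size and degree.

**Theorem 4.** Let $e\ge1$, and let $r$ be the largest power of $p$ dividing $e$.

1. Let $n\ge10$, and let $q>1$ be a power of $p$ with $r\le q\le n/4$. Every $\mathrm{Alt}_n$-symmetric circuit over $K$ for $\det_n^e$ has orbit size at least $\frac12\binom{n}{q/r}$.
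2. If $K$ is infinite, then $\det_n^e$ has square-symmetric circuits of size $n^{O(1+n/r)}+O(\log e)$.

Hence, for infinite $K$ and $\log e=n^{O(1)}$, polynomial size is possible if and only if $n/r$ is bounded.

### Method

The lower bounds of [8] exhibit two graphs that the Weisfeiler–Leman algorithm cannot distinguish, but on which the polynomial takes different values. This cannot work for the determinant. Such graphs have the same numbers of closed walks of each length, and hence the same determinant over $\mathbb Z$.

We use instead the idea behind Pago's lower bound for symmetric modular circuits computing AND [13], which builds on Kawałek and Weiß [11]. In a small symmetric circuit, each gate is fixed by a large group of permutations, a technique going back to Anderson and Dawar [2]. The children of a gate split into orbits, and modular counting sees these orbits only up to a period. This gives a congruence that survives an induction through any number of layers.

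Product gates over an infinite field do not count periodically. We therefore apply the idea to the *coefficients* of the polynomials at the gates. We show that a small symmetric circuit must give a directed $q$-cycle the same coefficient as $q$ disjoint arcs. The polynomial $\det(I+X)$ does not.

## 2. Preliminaries

A circuit is a finite directed acyclic graph with one output gate. Input gates are labelled by variables or constants. All other gates are labelled $+$ or $\times$ and have unbounded fan-in. The size is the number of gates plus wires. We allow parallel wires. Subdividing every wire by a gate of fan-in one removes them and preserves symmetry.

Circuits compute formal polynomials. We use the same letter for a gate and its polynomial, and write $[m]g$ for the coefficient of the monomial $m$ in $g$.

Let a finite group $\Gamma$ act on the variables. A *$\Gamma$-circuit* is a circuit with an action of $\Gamma$ by automorphisms that extends this action. The output gate is then fixed by $\Gamma$. Induction on the circuit gives

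$$[\sigma m](\sigma g)=[m]g\qquad(\sigma\in\Gamma).\tag{1}$$

Every $\Gamma$-symmetric circuit can be turned into a $\Gamma$-circuit without increasing its orbit size. This is the standard rigidification [2]. Define the *term* of an input gate to be its label. Define the term of any other gate to be its label together with the multiset of terms of its children. Now identify gates with equal terms. An automorphism extending $\sigma$ changes each term by renaming its variables according to $\sigma$. So renaming defines an action on the new circuit, and its orbits are images of the old ones.

We use the following consequence of the classification of subgroups of small index in $\mathrm{Alt}_n$.

**Support theorem** (Dixon and Mortimer [10, Theorem 5.2A]). Let $n\ge10$ and $1\le k\le n/2$. If $S\le\mathrm{Alt}_n$ has index less than $\frac12\binom nk$, then there is a set $\Delta\subseteq[n]$ with $|\Delta|<k$ such that $S$ preserves $\Delta$ and contains $\mathrm{Alt}([n]\setminus\Delta)$.

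The factor $\frac12$ and the condition $n\ge10$ exclude the exceptional cases listed in [10]. When $S$ is the stabiliser of a gate, we call $\Delta$ a *support* of that gate. The proof of Theorem 2 does not use the support theorem.

## 3. A congruence between coefficients

For a subgroup $L\le\Gamma$ and a variable $x$, put $N_L(x)=\prod_{\sigma\in L}\sigma x$.

**Lemma 5.** Let $C$ be a $\Gamma$-circuit over $K$. Let $P=\langle\rho\rangle\le\Gamma$ be cyclic of order $q>1$, a power of $p$. Assume that

$$\text{every gate fixed by }P\text{ is fixed by }\Gamma.\tag{$*$}$$

Let $\tau\in\Gamma$ commute with $\rho^p$. Let $x$ be a variable such that $x$ and $x'=\tau x$ both have $P$-orbits of size $q$. Then every gate $g$ fixed by $\Gamma$ satisfies

$$[N_P(x)]\,g=[N_P(x')]\,g.$$

*Proof.* We use induction over the $\Gamma$-fixed gates. At an input gate both coefficients are zero, because both monomials have degree $q\ge2$.

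Let $g$ be an internal $\Gamma$-fixed gate, and let $J$ be the set of its incoming wires. Number the parallel wires from each child. Then $\Gamma$ acts on $J$ by moving the child and keeping the number, so a wire has the same stabiliser as its child. We also write $h\in J$ for the polynomial on that wire.

Let $P_h$ be the stabiliser of $h$ in $P$, and let $Ph$ be its $P$-orbit. Define

$$c(h)=[N_{P_h}(x)]\,h,\qquad c'(h)=[N_{P_h}(x')]\,h.$$

We claim that every $h\in J$ satisfies

$$P_{\tau h}=P_h\qquad\text{and}\qquad c'(\tau h)=c(h).\tag{2}$$

If $\Gamma$ fixes $h$, this is the induction hypothesis. Otherwise $\Gamma$ fixes neither $h$ nor $\tau h$. By $(*)$, both $P_h$ and $P_{\tau h}$ are proper subgroups of the cyclic $p$-group $P$. Hence both lie in $\langle\rho^p\rangle$. Elements of that group commute with $\tau$, so they fix $h$ exactly when they fix $\tau h$. Thus $P_{\tau h}=P_h$ and $N_{P_h}(x')=\tau N_{P_h}(x)$. Now (2) follows from (1).

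*Sum gates.* By (1), the coefficient $[N_P(x)]h$ is constant on each $P$-orbit in $J$. An orbit with more than one element has size divisible by $p$, so it contributes zero. Therefore

$$[N_P(x)]\,g=\sum_{h\in J,\;P_h=P}c(h).$$

The same formula holds for $x'$ and $c'$. By (2), the two sums agree.

*Product gates.* Since $N_P(x)$ is a product of $q$ distinct variables,

$$[N_P(x)]\,g=\sum_{\varphi:P\to J}\ \prod_{h\in J}\Big[\prod_{\sigma\in\varphi^{-1}(h)}\sigma x\Big]h.$$

Here $\varphi(\sigma)$ is the wire that supplies the variable $\sigma x$. The group $P$ acts on these maps by $(\pi\varphi)(\sigma)=\pi\,\varphi(\pi^{-1}\sigma)$. By (1), the summand is constant on the orbits of this action. So, in characteristic $p$, only the fixed maps contribute.

The fixed maps are $\varphi_h(\sigma)=\sigma h$, one for each $h\in J$. The fibre of $\varphi_h$ over $\pi h$ is the coset $\pi P_h$. Thus each wire in $Ph$ contributes $c(h)$, and every other wire contributes its constant term. This gives

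$$[N_P(x)]\,g=\sum_{h\in J}c(h)^{|Ph|}\prod_{w\in J\setminus Ph}w(0).\tag{3}$$

The same formula holds for $x'$ and $c'$.

Compare the summand for $h$ in (3) with the summand for $\tau h$ in the formula for $x'$. By (2), we have $c'(\tau h)=c(h)$ and $|P\tau h|=|Ph|$. The sets $Ph$ and $P\tau h$ lie in the same $\Gamma$-orbit. Their complements in $J$ therefore contain equally many wires from each $\Gamma$-orbit. Wires in one $\Gamma$-orbit have the same constant term, so the two summands are equal. Summing over $h$ completes the induction. ∎

## 4. Proofs of Theorems 1 and 2

Let $f$ be $\det_n$ or $\mathrm{per}_n$. Start with a symmetric circuit for $f$, equipped with a group action as in Section 2. Replace each input $x_{ii}$ by a gate computing $1+x_{ii}$. The action extends to the new circuit, the orbit size does not increase, and the output is now $f(I+X)$.

Regard $x_{ij}$ as an arc from $i$ to $j$. The monomials of $f(I+X)$ are the unions of vertex-disjoint directed cycles. Hence

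$$[\text{a directed }q\text{-cycle}]\,f(I+X)=\pm1,\qquad[q\text{ disjoint non-loop arcs}]\,f(I+X)=0.\tag{4}$$

In both proofs we show that a circuit with small orbits satisfies $(*)$. Lemma 5 then contradicts (4).

### Proof of Theorem 1

Suppose the orbit size is less than $\frac12\binom nq$. Choose a set $W=\{u_i,v_i:i\in\mathbb Z_q\}$ of $2q$ indices, and put $\Gamma=\mathrm{Alt}(W)$. Let $\rho$ send $u_i\mapsto u_{i+1}$ and $v_i\mapsto v_{i+1}$. It is a product of two $q$-cycles, so it is even. Put $P=\langle\rho\rangle$.

Every gate has a support $\Delta$ with $|\Delta|<q$. If $P$ fixes the gate, then $P$ preserves $\Delta$. Both orbits of $P$ on $W$ have size $q$, so $\Delta\cap W=\emptyset$. Then $\Gamma$ fixes the gate. This proves $(*)$.

Let $\tau$ be the product of the disjoint 3-cycles $(u_{i+1}\ v_i\ v_{i+1})$ over all $i\in\mathbb Z_q$ with $i\equiv0\pmod p$. It is even and commutes with $\rho^p$. It fixes $u_0$ and sends $u_1$ to $v_0$. For $x=x_{u_0u_1}$ we obtain

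$$N_P(x)=\prod_{i\in\mathbb Z_q}x_{u_iu_{i+1}},\qquad N_P(\tau x)=\prod_{i\in\mathbb Z_q}x_{u_iv_i}.$$

These are a directed $q$-cycle and $q$ disjoint arcs. By Lemma 5 they have equal coefficients at the output, contradicting (4). ∎

### Proof of Theorem 2

Write $T=\mathrm{Alt}_5$. We need an elementary fact about subgroups of $T^q$.

**Lemma 6.** If $S\le T^q$ contains none of the $q$ direct factors, then $|S|\le12^q$.

*Proof.* We use induction on $q$, the case $q=0$ being trivial. Suppose the projection of $S$ to some coordinate has order at most $12$, or its projection to some pair of coordinates has order at most $144$. Then we are done by applying the induction hypothesis to the kernel of that projection.

Otherwise every projection to one coordinate is onto, since proper subgroups of $T$ have order at most $12$. By Goursat's lemma and the simplicity of $T$, every projection to two coordinates has order $60$ or $3600$. So these projections are onto as well.

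Let $S_j$ be the kernel of the $j$-th projection. For $j\ge2$, it is a normal subgroup of $S$ that projects onto the first factor. If two normal subgroups project onto that factor, so does their intersection: it contains their commutator, and $[T,T]=T$. Hence $S\cap S_2\cap\dots\cap S_q$ projects onto the first factor and is contained in it. So $S$ contains the first factor, a contradiction. ∎

Now let $\Gamma=\Gamma_q=T^q\rtimes P$ act on $\mathbb Z_q\times[5]$, where $P$ is generated by $\rho:(i,s)\mapsto(i+1,s)$. Suppose the orbit size is less than $5^q$.

Let $g$ be a gate fixed by $P$, and let $S$ be its stabiliser in $T^q$. Then $|S|>60^q/5^q=12^q$, so $S$ contains a direct factor. The element $\rho$ normalises $S$ and permutes the factors transitively. Hence $S=T^q$, and $\Gamma$ fixes $g$. This proves $(*)$.

Let $\tau$ apply the 3-cycle $(1\ 2\ 3)$ in each block $i\equiv1\pmod p$, and fix the other blocks pointwise. It commutes with $\rho^p$. For $x=x_{(0,1),(1,1)}$, the monomial $N_P(x)$ is a directed $q$-cycle. The monomial $N_P(\tau x)$ consists of the disjoint arcs $(i,1)\to(i+1,2)$. Again Lemma 5 contradicts (4).

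Finally, $|\Gamma_q|=q\cdot60^q<125^q$. ∎

## 5. Proof of Corollary 3

**Item 1.** For $n\ge\max(2p,10)$, let $q$ be the largest power of $p$ not exceeding $n/2$. Then $q>n/(2p)$ and $\binom nq\ge2^q$. So Theorem 1 gives the lower bound $2^{n/(2p)-1}$.

For the upper bound, define for $S\subseteq[n]$

$$F_j(S)=\sum_{\sigma\in\mathrm{Sym}(S)}j^{\mathrm{cyc}(\sigma)}\prod_{i\in S}x_{i\sigma(i)},$$

where $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma$. Ryser's formula [14] states that

$$F_1(S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\prod_{i\in S}\sum_{u\in U}x_{iu}.$$

For $S=[n]$ this is a square-symmetric circuit of size $2^nn^{O(1)}$ for the permanent.

The polynomial $F_j(S)$ counts permutations whose cycles are coloured with $j$ colours. Hence

$$F_{j+1}(S)=\sum_{U\subseteq S}F_j(U)\,F_1(S\setminus U).$$

In characteristic $p$ we have $F_{p-1}([n])=(-1)^n\det_n$. These formulas give a square-symmetric circuit of size $p\,3^nn^{O(1)}$ for the determinant.

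**Item 2.** By the prime number theorem there is a prime $p\le n/2$ with $p=n/2-o(n)$. Reduce an integer circuit modulo $p$ and apply Theorem 1 with $q=p$. The resulting bound is $\frac12\binom np=2^{n-o(n)}$. For the statement in characteristic two, take $q=n/2$.

**Item 3.** If a prime $p$ is not invertible in $R$, reduce modulo a maximal ideal containing $p$ and apply item 1. Otherwise $R$ is a $\mathbb Q$-algebra, and the rational circuits of [8] work over $R$.

**Item 4.** We use Krylov sequences, as in Wiedemann's algorithm [17]. Let $\mathbf 1$ be the all-ones vector, and put $m_i=\mathbf 1^{\mathsf T}X^i\mathbf 1$. Matrix multiplication computes $m_0,\dots,m_{2n-1}$ symmetrically, at gates fixed by $\mathrm{Sym}_n$. Any further circuit applied to these gates preserves symmetry. So Berkowitz's division-free algorithm [3] gives polynomial-size square-symmetric circuits for

$$H_0=\det(m_{i+j})_{0\le i,j<n},\qquad H_1=\det(m_{i+j+1})_{0\le i,j<n}.$$

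Let $U$ have rows $\mathbf 1^{\mathsf T}X^i$, and let $V$ have columns $X^j\mathbf 1$. The two matrices above are $UV$ and $UXV$, so $H_1=H_0\det X$. Moreover $H_0\ne0$ over every field, because at diagonal $X$ it is the square of a Vandermonde determinant. ∎

## 6. Powers of the determinant: the lower bound

Two inputs that agree to low order on all integer invariants also agree to that order on any symmetric circuit. The next lemma shows that large $P$-orbits multiply the order of agreement.

**Lemma 7.** Let $C$ be a $\Gamma$-circuit over $K$, let $P\le\Gamma$, and let $\ell$ be a power of $p$. Assume that every gate not fixed by $\Gamma$ has a $P$-orbit of size divisible by $\ell$.

Let $a,b$ be two $P$-invariant assignments of elements of $\mathbb Z[t]$ to the variables, agreeing on all $\Gamma$-fixed variables. Assume that $F(a)\equiv F(b)\pmod{t^d}$ for every $\Gamma$-invariant integer polynomial $F$.

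Then $g(a)\equiv g(b)\pmod{t^{d\ell}}$ in $K[t]$ for every $\Gamma$-fixed gate $g$.

*Proof.* Replace each constant $c$ of the circuit by a new indeterminate $z_c$. A gate $h$ now computes an integer polynomial $\tilde h$, and (1) still holds.

Let $O$ be a $\Gamma$-orbit of gates with $|O|>1$, and let $y$ be a further indeterminate. The value $\tilde h(a)$ is constant on each $P$-orbit in $O$, and so is $\tilde h(b)$. The sizes of these orbits are multiples of $\ell$. Hence

$$\prod_{h\in O}(1+y\tilde h(a))=Q_a^{\ell},\qquad\prod_{h\in O}(1+y\tilde h(b))=Q_b^{\ell}$$

for some $Q_a,Q_b\in1+y\,\mathbb Z[z,t,y]$.

View $\prod_{h\in O}(1+y\tilde h)$ as a polynomial in $y$ and $z$. Its coefficients are $\Gamma$-invariant integer polynomials. So $Q_a^\ell\equiv Q_b^\ell\pmod{t^d}$.

Over a $\mathbb Q$-algebra, a power series in $y$ with constant term $1$ has exactly one $\ell$-th root with constant term $1$. Applying this over $\mathbb Q[z,t]/(t^d)$ gives $Q_a\equiv Q_b\pmod{t^d}$. This is a congruence between integer polynomials.

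Now substitute $z_c=c$ and pass to $K$. There,

$$Q_a^\ell-Q_b^\ell=(Q_a-Q_b)^\ell\equiv0\pmod{t^{d\ell}}.$$

Compare the coefficients of $y$ and of $y^{|O|}$. We find that $\sum_{h\in O}h$ and $\prod_{h\in O}h$ each take congruent values at $a$ and $b$ modulo $t^{d\ell}$.

An internal $\Gamma$-fixed gate is a sum or product, with multiplicities, of $\Gamma$-fixed children and of such orbit sums or orbit products. The $\Gamma$-fixed input gates take equal values at $a$ and $b$. The lemma follows by induction. ∎

### Proof of Theorem 4(1)

Put $k=q/r$, and suppose the orbit size is less than $\frac12\binom nk$. Identify $4q$ of the indices with $W=\mathbb Z_q\times[4]$. Let $\Gamma=\mathrm{Alt}(W)$, and let $P$ be generated by the even permutation $(i,s)\mapsto(i+1,s)$.

*The orbits.* Let $h$ be a gate not fixed by $\Gamma$. It has a support $\Delta$ with $|\Delta|<k$, and $\Delta$ meets $W$. The group $P_h$ preserves $\Delta\cap W$ and acts freely on it, so $|P_h|<k$. Thus $|Ph|$ is a power of $p$ greater than $r$. We may therefore take $\ell=pr$ in Lemma 7.

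*The inputs.* Let $\theta\in\mathrm{Alt}_4$ be a 3-cycle if $p=2$, and a product of two disjoint transpositions if $p$ is odd. Let $A$ and $B$ be the $n\times n$ adjacency matrices of the digraphs with arcs

$$A:\ (i,s)\to(i+1,s),\qquad B:\ (i,s)\to(i+1,\theta s).$$

We say that these arcs belong to *layer* $i$. Put $a=I-tA$ and $b=I-tB$. Both are $P$-invariant. They agree on the $\Gamma$-fixed variables, which have both indices outside $W$.

*Agreement modulo $t^q$.* Let $F$ be a $\Gamma$-invariant integer polynomial. Then $\hat F(X)=F(I-X)$ is also $\Gamma$-invariant. The coefficient of $t^j$ in $F(a)$ is the sum of $[m]\hat F$ over the monomials $m$ of degree $j$ in the arcs of $A$. The same holds for $b$ and $B$.

If $j<q$, each such monomial misses a layer. For $i\in\mathbb Z_q$, define $\phi_i\in\Gamma$ by

$$\phi_i(i+1+u,s)=(i+1+u,\theta^us)\qquad(0\le u<q).$$

In each layer other than $i$, this permutation maps the arcs of $A$ bijectively to the arcs of $B$. Apply $\phi_i$ to those monomials whose first missed layer, in the order $0,\dots,q-1$, is $i$. This gives a bijection between the degree-$j$ monomials for $A$ and for $B$, and it preserves coefficients in $\hat F$. Hence $F(a)\equiv F(b)\pmod{t^q}$.

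*The contradiction.* Lemma 7 now gives

$$\det(I-tA)^e\equiv\det(I-tB)^e\pmod{t^{pqr}}.\tag{5}$$

Counting cycles, we have $\det(I-tA)=(1-t^q)^4$ and

$$\det(I-tB)=\begin{cases}(1-t^q)(1-t^{3q})&\text{if }p=2,\\(1-t^{2q})^2&\text{if }p\text{ is odd.}\end{cases}$$

Write $e=re'$, so that $p\nmid e'$. The coefficient of $t^{qr}$ on the left of (5) is $-4e'$. On the right it is $-e'$ if $p=2$, and $0$ if $p$ is odd. In both cases the two coefficients differ in $K$, contradicting (5). ∎

## 7. Powers of the determinant: the upper bound

We prove Theorem 4(2). It suffices to compute $\det_n^r$ in size $n^{O(n/r)}$ whenever $r\le n$ is a power of $p$. If the $p$-part of $e$ exceeds $n$, we use instead the largest power of $p$ not exceeding $n$. Repeated squaring then gives $\det_n^e$.

The construction is a multiplicative form of Le Verrier's method. It draws on Schönhage's use of $p$-adic precision [15] and on the relation between Witt vectors and necklaces [12], but needs no results from those papers.

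### Symmetric operations

Put $D=nr$ and $M=n^2$. We represent a truncated power series in $t$ by its list of coefficients. Two kinds of operation preserve symmetry.

* An ordinary circuit may be applied to an ordered list of gates, with one copy for each choice of the matrix indices involved. This covers multiplying two series and inverting a series with constant term $1$.
* An unordered family of $m$ polynomials of degree at most $M$ can be multiplied at cost polynomial in $m$ and $M$. Evaluate them at $mM+1$ distinct constants, use one product gate per constant, and interpolate. This is where we need $K$ to be infinite.

Each gate below is named by an instruction and an object built from matrix indices. The group $\mathrm{Sym}_n$ acts by renaming those indices.

### Products over closed walks

A closed walk is *primitive* if it is not a repetition of a shorter closed walk. For a directed multigraph $G$ with arc weights, define

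$$E_k(G)=\prod_{[w]}\bigl(1-t\cdot\mathrm{wt}(w)\bigr).$$

The product runs over the rotation classes of primitive closed walks with $k$ arcs, and $\mathrm{wt}(w)$ is the product of the arc weights.

Let $G_s(X)$ be the multigraph on $[n]$ with one arc $u\to v$ for each sequence $u=u_0,u_1,\dots,u_s=v$. That arc has weight $\prod_ix_{u_{i-1}u_i}$.

**Lemma 8.** For $s\le n$ and $k\le n/r$, the series $E_k(G_s(X))\bmod t^{D+1}$ has a square-symmetric circuit of size $n^{O(k)}$.

*Proof.* Let $Y^{(s)}_{uv}(t)$ be the product of $1-t\cdot\mathrm{wt}(\alpha)$ over the arcs $\alpha:u\to v$ of $G_s(X)$. We compute these series modulo $t^{M+1}$ by the recurrence

$$Y^{(1)}_{uv}(t)=1-tx_{uv},\qquad Y^{(i+1)}_{uv}(t)=\prod_{w\in[n]}Y^{(i)}_{uw}(tx_{wv}).$$

Next we compute polynomials $a_{uvj}$ such that

$$Y^{(s)}_{uv}(t)\equiv\prod_{j=1}^M(1-a_{uvj}t^j)\pmod{t^{M+1}}.$$

Once the first $j-1$ factors have been divided out, $-a_{uvj}$ is the coefficient of $t^j$. So far the cost is polynomial.

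For any multigraph $G$, the coefficient of $t^m$ in $E_k(G)$ is an integer polynomial of degree $km$ in the arc weights. It is symmetric in each bundle of parallel arcs. So it is a polynomial in the elementary symmetric functions of degree at most $km$ of these bundles. Since $kD\le M$, it follows that $E_k(G)\bmod t^{D+1}$ depends only on the series

$$\prod_{\alpha:u\to v}(1-t\cdot\mathrm{wt}(\alpha))\bmod t^{M+1}\qquad(u,v\in[n]).$$

To compare bundles of different sizes, pad them with arcs of weight zero.

We may therefore replace $G_s(X)$ by the following multigraph $G'$, which is used only in the analysis. For each *type* $(u,v,j)$ with $j\le M$, it has $j$ arcs $u\to v$. Their weights $\beta_1,\dots,\beta_j$ lie in an algebraic closure of $K(X)$ and satisfy

$$\prod_{i=1}^j(1-\beta_it)=1-a_{uvj}t^j.$$

Group the factors of $E_k(G')$ by the cyclic sequence $\nu$ of types along the walk. There are at most $(nM)^k$ groups. Let $\Phi_\nu$ be the product of the factors in group $\nu$.

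Suppose the type $(u,v,j)$ occurs $c_{uvj}$ times in $\nu$. The coefficient of $t^m$ in $\Phi_\nu$ is an integer polynomial that is symmetric, and homogeneous of degree $mc_{uvj}$, in the weights of that type. The elementary symmetric functions of those weights vanish in degrees $1,\dots,j-1$, and equal $\pm a_{uvj}$ in degree $j$. So the coefficient is an integer multiple of

$$\prod_{(u,v,j)}a_{uvj}^{\,mc_{uvj}/j},$$

and it is zero unless all these exponents are integers. The integer multiplier is unchanged by renaming vertices.

Thus each coefficient of $\Phi_\nu$ up to degree $D$ is computed by one product gate, named $(\nu,m)$, of fan-in at most $M+1$. Finally, we multiply the unordered family $(\Phi_\nu)$ by interpolation. The total size is $n^{O(k)}$. ∎

### Assembling the determinant

Put $Z_d(X;t)=E_d(G_1(X))$. We use the classical Euler product [1, 4]

$$\det(I-tX)=\prod_{d\ge1}Z_d(X;t^d).\tag{6}$$

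To verify it, note that over $\mathbb Q$ the negative logarithm of either side is $\sum_m\mathrm{tr}(X^m)t^m/m$. Both sides have integer coefficients, so (6) holds over $K$.

Fix $d\le n$. Write $d=ks$, where $k$ is the smallest power of $p$ dividing $d$ for which the $p$-part of $s$ is at most $r$. Then $k\le n/r$.

A closed walk with $k$ arcs in $G_s(X)$ is the same as a closed walk with $d$ arcs in $G_1(X)$. Write the latter as the $j$-th power of a primitive walk. Its stabiliser among the $d$ rotations has order $j$. So it is primitive in $G_s(X)$ exactly when $\gcd(j,k)=1$, and in that case $j\mid s$. Its $d/j$ distinct rotations then form $s/j$ rotation classes in $G_s(X)$. Writing $X^{(j)}=(x_{uv}^j)$, we obtain

$$E_k(G_s(X))=\prod_{j\mid s,\ \gcd(j,k)=1}Z_{ks/j}(X^{(j)};t)^{s/j}.$$

This identity holds for all $k$ and $s$. Möbius inversion gives

$$Z_d(X;t)^s=\prod_{j\mid s,\ \gcd(j,k)=1}E_k\bigl(G_{s/j}(X^{(j)})\bigr)^{\mu(j)}.$$

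By Lemma 8, we can compute $Z_d^s\bmod t^{D+1}$ in size $n^{O(n/r)}$.

Let $p^b$ be the least power of $p$ greater than $D$. In characteristic $p$ we have $Z_d^{p^b}\equiv1\pmod{t^{D+1}}$. The $p$-part of $s$ divides $r$, so some positive integer $c\le p^b$ satisfies $cs\equiv r\pmod{p^b}$. We can therefore compute

$$Z_d^r\equiv(Z_d^s)^c\pmod{t^{D+1}}.$$

For $d>n$ we have $Z_d(X;t^d)^r\equiv1\pmod{t^{dr}}$, and $dr>D$. So (6) gives

$$\det(I-tX)^r\equiv\prod_{d=1}^nZ_d(X;t^d)^r\pmod{t^{D+1}}.$$

The coefficient of $t^D$ is $(-1)^{nr}\det(X)^r$. This proves Theorem 4(2).

For the last sentence of Theorem 4, suppose that $n/r\to\infty$ along a subsequence. Let $q$ be the largest power of $p$ not exceeding $n/4$. Then $q/r\to\infty$ and $q/r\le n/4$, so the bound $\frac12\binom n{q/r}$ is superpolynomial. If instead $n/r$ is bounded, part 2 gives polynomial size. ∎

## 8. Two remarks

Our bounds concern formal polynomials, as does the conjecture. As a *function* on matrices over a fixed finite field, the determinant has small symmetric Boolean threshold circuits (see [2, 5] and the discussion in [8]). Theorem 4 is consistent with this: when $r$ is a power of $p$, the polynomials $\det_n^r$ and $\det_n$ agree on all matrices over $\mathbb F_p$.

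Dawar, Pago and Seppelt [7] consider polynomials invariant under independent row and column permutations. They ask whether such a polynomial must have symmetric circuits of polynomial orbit size when its values are determined by the Weisfeiler–Leman algorithm of bounded dimension. In positive characteristic the answer is no. The integer values of $\det(X)^2=\det(XX^{\mathsf T})$ are determined by the closed-walk counts $\mathrm{tr}((XX^{\mathsf T})^j)$, yet Theorem 4 gives an exponential lower bound. Their question is posed over $\mathbb Q$, and we do not settle it there.
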